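\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Ev}{E_{\rm vac}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Stability of Relativistic Matter with Pair Creation]{Stability of Relativistic Matter with \\ Pair Creation and Quantized Fields \\ for All Nuclear Charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

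\begin{abstract}
We prove that in quantum electrodynamics with a cutoff every net particle raises the energy above that of the interacting vacuum by at least its bare mass. Pair creation and photons are treated exactly. The bound is independent of the cutoff and holds for all charges, all values of $\alpha$ and all external magnetic fields. It extends to quantized non-abelian gauge fields on a lattice.
\end{abstract}

\maketitle

\section{Introduction}

This paper establishes `stability of relativistic matter' for the Hamiltonian of quantum electrodynamics (QED) with a cutoff, without suppressing the creation of pairs. The result is the operator inequality
\begin{equation}\label{eq:intro}
H \geq \Ev + \sum_s m_s |Q_s| \,.
\end{equation}
Here $\Ev$ is the exact energy of the interacting vacuum, $m_s$ is the bare mass of the species $s$, and $Q_s$ counts its particles minus its antiparticles. Nuclei may be point-like Dirac particles, in which case they are among the species, or they may be fixed, extended charges. No condition is imposed on the nuclear charge $Z$ or on the fine-structure constant $\alpha$, and the cutoff enters the right side only through $\Ev$.

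Precise definitions follow in the next section; a general account of the subject is the book \cite{LS}. For the kinetic energy $\sqrt{p^2+m^2}$, Lieb and Yau \cite{LY} proved stability when $Z\alpha\leq 2/\pi$ and $\alpha$ is small, and showed that both kinds of restriction are necessary. Frank, Lieb and Seiringer \cite{FLS} included an arbitrary magnetic field, for $Z\alpha\leq 2/\pi$ and $\alpha\leq 1/133$. Their paper is our starting point. Dirac electrons confined to the positive spectral subspace of the magnetic Dirac operator were treated in \cite{LSS} for a classical field and in \cite{LL} for a quantized one, again for limited $Z$ and $\alpha$, and in the second case with a bound that depends on the cutoff. Classical non-abelian fields were considered recently in \cite{RSS}. In all these models pairs are excluded by hand, and the outcome depends on how this is done: if the positive subspace of the free Dirac operator is used, matter is unstable for every $\alpha>0$ \cite{LSS,GT}.

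Much less is known when the Dirac sea is retained. In the Hartree--Fock approximation without photons the energy is bounded from below for $\alpha\leq 4/\pi$ \cite{CIL,BBHS}, and for $\alpha<4/\pi$ there is a lower bound that is linear in the charge \cite{HLS2}. This is the closest rigorous predecessor of \eqref{eq:intro} known to us. For a many-body Hamiltonian with photons and cutoffs, a ground state is known to exist at weak coupling \cite{BDG}. The difficulty in \eqref{eq:intro} is that $\Ev$ is an unknown quantity which diverges with the volume and with the cutoff. It has to be subtracted without any error, so it does not help to estimate the terms of $H$ one by one.

Let us say at once what is not proved. As in Onsager's bound \cite{O}, the energy $H$ contains the electromagnetic self-energies, and the masses in \eqref{eq:intro} are bare masses. Thus the theorem says that the binding energy of any amount of matter is at most the self-energy of its constituents. We do not carry out mass renormalization, we do not obtain binding energies of the atomic size $\alpha^2m$, and in the continuum we do not treat fixed point nuclei. In particular, our theorem does not contain those of \cite{LY,FLS,LL}. To judge its strength one may recall that, to first order in $\alpha$, the self-energy of a Dirac electron with momentum cutoff $\Lambda$ is not of order $\alpha\Lambda$, but only about $(3\alpha/2\pi)\,m\ln(\Lambda/m)$ \cite{W}. This is less than $m/5$ even if $\Lambda$ is the Planck mass. That formula is perturbative and plays no role in our proofs.

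The idea behind \eqref{eq:intro} comes from the physics of vector-like gauge theories. Vafa and Witten \cite{VW} combined the positivity of the Euclidean fermion determinant (see also \cite{Se}) with a field-independent bound on the propagator to argue that massive fermions cannot form massless bound states. Related arguments at non-zero chemical potential, in terms of the eigenvalues of a one-particle transfer matrix or Dirac operator, are in \cite{G,C}. Indefinite quadratic forms were used to prove positivity of determinants in \cite{WL,Wei}, and Gaussian integrals were used to compare charge-symmetric Coulomb systems in \cite{FP}. What we add is a rigorous Hamiltonian inequality, valid for any number of particles and arbitrary fixed charges, and a form of the propagator bound that keeps track of the Pauli principle (Theorem~\ref{thm:ev}). For Wilson fermions in a quantized gauge field the latter gives, at every coupling, an additional term of the Thomas--Fermi form $|Q|^{5/3}/V^{2/3}$.

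\section{Definitions and Main Theorems}

We first fix some notation. Let $\g$ be a Hilbert space of finite dimension $n$ and let $\F(\g)$ be the fermionic Fock space over $\g\oplus\g$. The two summands carry the upper and the lower components of a Dirac spinor. For an operator $X$ on $\g\oplus\g$ we use the charge-symmetric second quantization
\begin{equation}\label{eq:hat}
\widehat X := \tfrac12\sum_{j,k} X_{jk}\,[c_j^*,c_k] = d\Gamma(X)-\tfrac12\Tr X \,.
\end{equation}
For a Hermitian operator $\Phi$ on $\g$ we write $q(\Phi):=\widehat{\Phi\oplus\Phi}$. In particular, $Q:=q(1)$ is the number of fermions minus the number $n$ in the filled sea, that is, the number of particles minus the number of antiparticles. Our Dirac operators will have the block form
\begin{equation}\label{eq:dirac}
\Dir = \begin{pmatrix} M & P \\ P & -M \end{pmatrix},
\qquad M=M^*,\quad P=P^* \quad\text{on } \g\,.
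\end{equation}

\subsection{Quantum electrodynamics}

Let there be finitely many species $s$ of Dirac particles, with bare masses $m_s\geq0$ and charges $z_s\in\R$. For electrons $z_s=-1$, and for dynamic nuclei $z_s=Z$. We set $\hbar=c=1$. For each species we choose an \emph{arbitrary} finite-dimensional space of orbitals $\mathfrak k_s\subset H^1(\R^3)$, to be used for all four spinor components. This is the only cutoff in the model. Put $\g_s:=\mathfrak k_s\otimes\C^2$, let $\Pi_s$ be the projection onto $\g_s$ in $L^2(\R^3;\C^2)$, and let $\F:=\bigotimes_s\F(\g_s)$. An index $s$ on $q$ or $Q$ indicates the factor on which the operator acts. The charge density is the operator-valued function $\rho$ determined by
\begin{equation*}
\int_{\R^3} f(x)\rho(x)\,dx = \sum_s z_s\, q_s(\Pi_s f\,\Pi_s) \,.
\end{equation*}

The radiation field in the Coulomb gauge and its energy are
\begin{align*}
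\bA(x) &:= \frac1{2\pi}\sum_{\lambda=1}^2\int_{\R^3}\frac{\eps_\lambda(k)}{\sqrt{|k|}}
\left(a_\lambda(k)e^{ik\cdot x}+a^*_\lambda(k)e^{-ik\cdot x}\right)dk\,,\\
H_{\rm rad} &:= \sum_{\lambda=1}^2\int_{\R^3}|k|\,a_\lambda^*(k)a_\lambda(k)\,dk\,.
\end{align*}
We use the Schr\"odinger representation of the photon Fock space as $L^2(\Omega)$, with $\Omega$ a probability space. In it the field $\bA$, smeared with real test functions, acts as multiplication by real functions, and $\exp(-tH_{\rm rad})$ preserves positivity \cite{Si,Sp}. Since the cutoff is not gauge invariant, one may wish to add a counterterm such as a photon mass. We therefore let $H_f$ be the form sum $H_{\rm rad}+W$, where $W\geq0$ is any measurable function on $\Omega$ for which this sum is densely defined; $W=0$ is allowed. By the Trotter formula for form sums, $\exp(-tH_f)$ preserves positivity as well.

An external magnetic field is given by a real vector potential $A$. We only assume that $\int|A||\phi|^2\,dx<\infty$ for all orbitals $\phi$. Let $\Dir_s$ be the operator \eqref{eq:dirac} with
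\begin{equation*}
M_s := m_s\,,\qquad
P_s := \Pi_s\,\sigma\cdot\big(p-z_sA(x)-z_s\sqrt\alpha\,\bA(x)\big)\,\Pi_s\,,
\end{equation*}
where $p=-i\nabla$ and $\sigma$ is the vector of Pauli matrices. Finally, fixed charges are described by a real function $\nu\in L^{6/5}(\R^3)$. The Hamiltonian on $L^2(\Omega)\otimes\F$ is
\begin{equation}\label{eq:ham}
H^\nu := \sum_s\widehat{\Dir}_s + H_f + \alpha D(\rho+\nu,\rho+\nu)\,,
\end{equation}
with the Coulomb energy $D(f,g):=\frac12\iint f(x)g(y)|x-y|^{-1}\,dx\,dy$. Products of two orbitals belong to $L^1\cap L^2$, so the matrix elements of $\Pi_s\,\sigma\cdot\bA\,\Pi_s$ are bounded relative to $(H_{\rm rad}+1)^{1/2}$. Hence $H^\nu$ is self-adjoint on the domain of $H_f$ and bounded from below. It commutes with every $Q_s$, but it does not conserve the number of pairs.

The {\it vacuum energy} $\Ev$ is the bottom of the spectrum of $H^0$ on the subspace where all $Q_s$ vanish. It refers to the same $\alpha$, $A$, $W$ and orbitals as $H^\nu$. The energy of matter is measured from this level.

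\begin{theorem}[{\bf Stability of matter in QED}]\label{thm:qed}
For all $\alpha\geq0$ and all charges $z_s$,
\begin{equation}\label{eq:main}
H^\nu \geq \Ev+\sum_s m_s|Q_s|
\end{equation}
for all $\nu$, $A$, $W$ and every choice of the orbitals.
\end{theorem}

Taking $\nu=0$ we see that the lowest energy is always found in the neutral sector, however strong the coupling or the magnetic field, and that a state with $N$ net electrons and $K$ net Dirac nuclei lies at least $m_{\rm el}N+m_{\rm nuc}K$ above it. The coefficients $m_s$ cannot be increased, as one sees for $\alpha=0$ and $A=0$ by dilating the orbitals.

For fixed nuclei the theorem takes a more familiar form. Let the only species be electrons, of mass $m$, and let $\nu=\sum_{k=1}^K\nu_k$, where $\nu_k$ is the charge $Z_k$ spread uniformly over a ball of radius $r$ centered at $R_k$. It is customary to omit the rest energy and the nuclear self-energies $\alpha D(\nu_k,\nu_k)=3\alpha Z_k^2/(5r)$.

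\begin{corollary}
If $|Z_k|\leq Z$ for all $k$, then on the subspace $Q=N\geq0$
\begin{equation}\label{eq:cor}
H^\nu-\Ev-mN-\alpha\sum_{k=1}^K D(\nu_k,\nu_k)\geq-\frac{3\alpha Z^2}{5r}\,K
\end{equation}
for all $N$, $K$, $R_1,\dots,R_K$, $A$ and every cutoff.
\end{corollary}

One should not expect a cutoff-independent bound of this form with a smaller constant. In the Hartree--Fock approximation the vacuum screens a fixed charge completely when the cutoff is removed at fixed $\alpha$, and the whole self-energy is gained \cite{HLS1}.

\subsection{Lattice gauge fields}

Our second model is exactly gauge invariant \cite{KS}. Let $G$ be a compact, connected Lie group and let $\LL\subset a\Z^3$ be a finite set, with volume $V:=a^3\,\#\LL$. A gauge field assigns an element $U_{xy}=U_{yx}^{-1}\in G$ to each pair of nearest neighbors in $\LL$. Now $\Omega$ is the space of gauge fields with Haar measure, and
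\begin{equation*}
H_f := -\frac{\mathrm g^2}{2a}\sum_{\text{links}}\Delta_G+W(U)\,.
\end{equation*}
Here $\mathrm g>0$ is the coupling constant, $\Delta_G$ is a bi-invariant Laplacian on $G$, and $W$ is any real, continuous, gauge invariant function, for instance the usual sum over plaquettes.

The species $s$ carries a unitary representation $\pi_s$ of $G$ on $\C^{d_s}$, and $\g_s:=\ell^2(\LL)\otimes\C^{d_s}\otimes\C^2$. The covariant shifts are $(\Theta_j\phi)(x):=\pi_s(U_{x,x+ae_j})\phi(x+ae_j)$, interpreted as zero if $x+ae_j\notin\LL$. With $-\Delta_U:=a^{-2}\sum_{j=1}^3(2-\Theta_j-\Theta_j^*)$ we define $\Dir_s$ by \eqref{eq:dirac} and
\begin{equation*}
M_s := m_s-\frac{\kappa a}2\,\Delta_U\,,\qquad
P_s := \frac1{2ia}\sum_{j=1}^3\sigma_j(\Theta_j-\Theta_j^*)\,.
\end{equation*}
The number $\kappa\geq0$ is the Wilson parameter. Any collection of fixed point charges is described by a unitary representation $\varrho$ of $G^\LL$ on a finite-dimensional space $\mathcal S$. The Hamiltonian on $L^2(\Omega)\otimes\F\otimes\mathcal S$ is
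\begin{equation*}
H := \sum_s\widehat\Dir_s+H_f\,.
\end{equation*}

A gauge transformation $g\in G^\LL$ sends $U$ to $U^g_{xy}:=g_xU_{xy}g_y^{-1}$, and it acts on $\g_s$ as multiplication by $\pi_s(g_x)$. Writing this unitary as $e^{i\Phi_s}$ we put
\begin{equation}\label{eq:R}
\mathcal R(g) := \bigotimes_s e^{iq_s(\Phi_s)}
= \bigotimes_s\big(\det e^{i\Phi_s}\big)^{-1}\,\Gamma\big(e^{i\Phi_s}\oplus e^{i\Phi_s}\big)\,.
\end{equation}
The {\it physical states} are those that obey Gauss's law,
\begin{equation*}
\Psi(U^g)=\big(\mathcal R(g)\otimes\varrho(g)\big)\Psi(U)\qquad\text{for all } g\in G^\LL\,.
\end{equation*}
The projection onto them commutes with $H$ and with the $Q_s$. We let $\Ev$ be the lowest energy of a physical state with all $Q_s=0$ and without fixed charges. (There are such states: fill all the lower components.)

\begin{theorem}[{\bf Stability of matter in quantized gauge fields}]\label{thm:lattice}
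On the physical states,
\begin{equation}\label{eq:lattice}
H\geq\Ev+\sum_s\left(m_s|Q_s|+\frac{12}{\pi e}\,\frac{\kappa a\,|Q_s|^{5/3}}{(2d_sV)^{2/3}}\right)
\end{equation}
for all $G$, $\mathrm g$, $W$, $\LL$, all representations $\pi_s$ and all fixed charges $\varrho$.
\end{theorem}

The last term is a degeneracy pressure. It shows that, at every coupling, compressing matter costs energy. Unlike the mass term, its coefficient depends on the lattice spacing.

As in \cite{FLS}, the main tool is a diamagnetic inequality for a heat kernel. No such inequality is available for a Dirac particle, but one appears when the trace over the whole Dirac sea is taken. We shall show in Theorem~\ref{thm:dia} that the trace of $\exp(-tH^0)$ over the neutral part of $\F$ is a positivity preserving operator on $L^2(\Omega)$. Moreover, it dominates the corresponding operator for any other charges, with an extra factor $\exp(-t\sum_sm_s|Q_s|)$. The comparison is made separately for each history of the fields, and this is why $\Ev$ cancels exactly. The one-particle estimate behind it is proved in the next section.

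\section{The Dirac equation in imaginary time}\label{sec:one}

In this section there is one species, and $\dim\g=n$. Let $\mu$ be a real function on $\{0,\dots,n\}$ with $\mu(0)=0$ and $\mu(1)>0$. We call an operator $\Dir$ of the form \eqref{eq:dirac} {\it admissible} (for $\mu$) if
\begin{equation}\label{eq:kyfan}
\Tr\,\Pi M\geq\mu(N)\qquad\text{for every orthogonal projection $\Pi$ of rank $N$}
\end{equation}
and every $N\leq n$. In other words, $\mu(N)$ is a lower bound on the sum of the $N$ lowest eigenvalues of $M$. In particular $M>0$. Nothing is required of the Hermitian operator $P$.

By a {\it history} we mean a finite sequence $X_1,\dots,X_\ell$ of operators on $\g\oplus\g$, each of which is either
\begin{itemize}
\item a {\it Dirac step} $X=-\eps\Dir$, with $\eps>0$ and $\Dir$ admissible, or
\item a {\it phase step} $X=i(\Phi\oplus\Phi)$, with $\Phi$ Hermitian.
\end{itemize}
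The data $\eps$, $\Dir$ and $\Phi$ may change from step to step. The {\it duration} $t$ is the sum of the $\eps$'s, and we assume $t>0$. The transfer matrix of the history is
\begin{equation*}
T:=e^{X_\ell}\cdots e^{X_1}\,.
\end{equation*}
It need not be normal, and we count its eigenvalues with algebraic multiplicity.

\begin{theorem}[{\bf Eigenvalues of the transfer matrix}]\label{thm:ev}
Exactly $n$ eigenvalues $\lambda_1,\dots,\lambda_n$ of $T$ lie in the open unit disk, and the remaining ones are $1/\overline{\lambda_1},\dots,1/\overline{\lambda_n}$. For every subset $I\subset\{1,\dots,n\}$,
\begin{equation}\label{eq:ev}
\prod_{j\in I}|\lambda_j|\leq e^{-t\mu(|I|)}\,.
\end{equation}
\end{theorem}

The proof follows the contraction of volume elements. This device is familiar from the bounds of Ruelle and Lieb on characteristic exponents \cite{R,L}; here the volume is measured with an indefinite form.

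\begin{proof}
We use the two matrices
\begin{equation*}
\beta:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
J:=\begin{pmatrix}0&-i\\i&0\end{pmatrix}.
\end{equation*}
Both commute with $\Phi\oplus\Phi$, and
\begin{equation}\label{eq:anti}
\beta\Dir+\Dir\beta=2(M\oplus M)\,,\qquad J\Dir+\Dir J=0\,.
\end{equation}
To compute $Tu$ one solves $\dot u=-\Dir u$ for a time $\eps$ in each Dirac step, and one applies $e^{i\Phi}\oplus e^{i\Phi}$ in each phase step. For two vectors $u,u'$ that evolve in this way, $(u,\beta u')$ is unchanged in a phase step, while in a Dirac step
\begin{equation}\label{eq:mono}
\frac d{d\tau}(u,\beta u')=-2\,\big(u,(M\oplus M)u'\big)\,.
\end{equation}
Since $M>0$ and $t>0$, it follows that
\begin{equation}\label{eq:strict}
(Tu,\beta Tu)<(u,\beta u)\qquad\text{for } u\neq0\,.
\end{equation}
Consequently $T$ has no eigenvalue of modulus one. By the second relation in \eqref{eq:anti}, $(e^X)^*Je^X=J$ for every step. Hence $(T^*)^{-1}=JTJ^{-1}$, and the eigenvalues of $T$, with their multiplicities, are invariant under $\lambda\mapsto1/\overline\lambda$. This proves the first assertion.

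Now let $N:=|I|\geq1$. By triangularizing $T$ we find an invariant subspace $\mathfrak l$ of dimension $N$ on which the eigenvalues of $T$ are the $\lambda_j$ with $j\in I$. For $0\neq u\in\mathfrak l$ the numbers $(T^ku,\beta T^ku)$ tend to zero as $k\to\infty$, and by \eqref{eq:strict} they decrease strictly. So they are all positive. In view of \eqref{eq:mono}, $(u,\beta u)$ is then positive throughout the evolution from $u$ to $Tu$.

Let a basis $u_1,\dots,u_N$ of $\mathfrak l$ evolve, write $u_j=v_j\oplus w_j$, and introduce the $N\times N$ matrices
\begin{equation*}
\mathsf G_{jk}:=(u_j,\beta u_k)\,,\qquad
\mathsf G^+_{jk}:=(v_j,v_k)\,,\qquad
\mathsf B_{jk}:=(v_j,Mv_k)\,.
\end{equation*}
We have just seen that $\mathsf G>0$, and $\mathsf G\leq\mathsf G^+$ since the difference is the Gram matrix of the $w_j$. In particular the $v_j$ are linearly independent; let $\Pi$ be the orthogonal projection onto their span. In a Dirac step \eqref{eq:mono} gives $-\frac12\dot{\mathsf G}\geq\mathsf B\geq0$, and therefore
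\begin{equation*}
-\frac12\,\frac d{d\tau}\ln\det\mathsf G
\geq\Tr\mathsf G^{-1}\mathsf B
\geq\Tr\,(\mathsf G^+)^{-1}\mathsf B
=\Tr\,\Pi M\geq\mu(N)\,.
\end{equation*}
In a phase step $\mathsf G$ does not change. Over the whole history $\det\mathsf G$ is thus multiplied by at most $e^{-2t\mu(N)}$. On the other hand, since $\mathfrak l$ is invariant, this factor equals $|\det(T|_{\mathfrak l})|^2=\prod_{j\in I}|\lambda_j|^2$.
\end{proof}

\section{Bounds on traces over the Dirac sea}

We now pass from one particle to Fock space. For a history as in Section~\ref{sec:one} and an integer $N$ with $|N|\leq n$, put
\begin{equation*}
\mathcal T:=e^{\widehat X_\ell}\cdots e^{\widehat X_1}\,,\qquad
\mathcal Z_N:=\Tr_{\F(\g)}\big(\one_{\{Q=N\}}\,\mathcal T\big)\,.
\end{equation*}

\begin{lemma}[{\bf Comparison with the neutral sector}]\label{lem:trace}
For every history of duration $t$ one has $\mathcal Z_0>0$ and
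\begin{equation}\label{eq:trace}
|\mathcal Z_N|\leq4^n\,e^{-t\mu(|N|)}\,\mathcal Z_0\,.
\end{equation}
\end{lemma}

\begin{proof}
Dirac steps are traceless, so $\frac12\sum_k\Tr X_k=i\theta$, where $\theta\in\R$ is the sum of $\Tr\Phi$ over the phase steps. By \eqref{eq:hat}, $\mathcal T=e^{-i\theta}\Gamma(T)$. Using $\Tr\Gamma(\zeta T)=\det(1+\zeta T)$ and Theorem~\ref{thm:ev}, we find for $\zeta\neq0$
\begin{equation}\label{eq:gen}
\sum_N\zeta^N\mathcal Z_N=e^{-i\theta}\zeta^{-n}\det(1+\zeta T)
=w\prod_{j=1}^n(1+\zeta\lambda_j)\big(1+\zeta^{-1}\overline{\lambda_j}\big)\,,
\end{equation}
where $w:=e^{-i\theta}\prod_j\overline{\lambda_j}^{\,-1}$.

We claim that $w>0$. Since $e^{2i\theta}=\det T=\prod_j\lambda_j/\overline{\lambda_j}$, we have $w=\overline w$. Now multiply all the operators $P$ and $\Phi$ by a parameter $\eta\in[0,1]$. This gives a history for every $\eta$, so no eigenvalue meets the unit circle. Therefore $w$ is a continuous, real and nowhere vanishing function of $\eta$. For $\eta=0$ we have $\theta=0$ and $T=T_+\oplus(T_+^*)^{-1}$, where $T_+$ is a product of strict contractions $e^{-\eps M}$. In that case $\prod_j\lambda_j=\det T_+>0$, and the claim follows.

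With the abbreviation $\lambda_I:=\prod_{j\in I}\lambda_j$, equation \eqref{eq:gen} says that
\begin{equation*}
\mathcal Z_N=w\sum_{|I|-|I'|=N}\lambda_I\overline{\lambda_{I'}}\,.
\end{equation*}
For $N=0$ this is a sum of squares,
\begin{equation*}
\mathcal Z_0=w\sum_{k=0}^n\Big|\sum_{|I|=k}\lambda_I\Big|^2\geq w\,.
\end{equation*}
For general $N$ there are at most $4^n$ terms. In each of them either $I$ or $I'$ has at least $|N|$ elements, so by \eqref{eq:ev} and $|\lambda_j|<1$ its modulus is at most $e^{-t\mu(|N|)}$.
\end{proof}

Next we let the fields fluctuate. The following setting covers both of our models. Let $H_f$ be a self-adjoint operator on $L^2(\Omega)$, bounded from below, whose semigroup preserves positivity. For each species let $\Dir_s(\omega)$ be a \emph{bounded} measurable function on $\Omega$ whose values are admissible for a fixed $\mu_s$. Let $Y_1,\dots,Y_d$ be operators on $\F$ of the form
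\begin{equation}\label{eq:Y}
Y_j=\sum_sq_s(\Phi_{s,j})\,,\qquad\Phi_{s,j}=\Phi_{s,j}^*\,;
\end{equation}
they need not commute. For $c\in\R^d$ consider, on $L^2(\Omega)\otimes\F$,
\begin{equation}\label{eq:Hc}
H(c):=H_f+\sum_s\widehat\Dir_s+\frac12\sum_{j=1}^d(Y_j+c_j)^2\,.
\end{equation}
For a family of charges $\bN=(N_s)$ with $|N_s|\leq\dim\g_s$, let $\one_\bN$ be the projection onto the subspace where $Q_s=N_s$ for all $s$, and put $\mu(\bN):=\sum_s\mu_s(|N_s|)$. The partial trace $\Tr_\F$ turns operators on $L^2(\Omega)\otimes\F$ into operators on $L^2(\Omega)$.

\begin{theorem}[{\bf Diamagnetic inequality for the Dirac sea}]\label{thm:dia}
Let $\mathcal R=\bigotimes_se^{iq_s(\Phi_s)}$ with Hermitian $\Phi_s$. For all $t>0$, $c\in\R^d$ and $u\in L^2(\Omega)$,
\begin{equation}\label{eq:dia}
\Big|\Tr_\F\big(\one_\bN\,\mathcal R\,e^{-tH(c)}\big)\,u\Big|
\leq(\dim\F)\,e^{-t\mu(\bN)}\,\Tr_\F\big(\one_{\mathbf 0}\,\mathcal R\,e^{-tH(0)}\big)\,|u|
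\end{equation}
almost everywhere on $\Omega$.
\end{theorem}

\begin{proof}
Since $\F$ is finite-dimensional, \eqref{eq:dia} is preserved under strong limits of the operators inside the traces. The function $(\Dir_s)_s$ is a uniform limit of measurable functions that take finitely many values, all in its range. We may therefore assume that $\Dir_s(\omega)=\sum_\gamma\chi_\gamma(\omega)\Dir_s^\gamma$, where the $\chi_\gamma$ are the characteristic functions of a finite partition of $\Omega$.

All terms in \eqref{eq:Hc} other than $H_f$ are bounded. By Trotter's formula, $e^{-tH(c)}$ is the strong limit of $F(t/k)^k$ as $k\to\infty$, where
\begin{equation*}
F(\eps):=e^{-\eps H_f}\,e^{-\eps\sum_s\widehat\Dir_s}\prod_{j=1}^de^{-\eps(Y_j+c_j)^2/2}\,.
\end{equation*}
With $\eps=t/k$ we insert
\begin{equation*}
e^{-\eps\sum_s\widehat\Dir_s}=\sum_\gamma\chi_\gamma\otimes\bigotimes_se^{-\eps\widehat\Dir_s^\gamma}\,,
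\qquad
e^{-\eps(Y_j+c_j)^2/2}=\mathbb E\,e^{i\sqrt\eps\,\xi\,(Y_j+c_j)}\,,
\end{equation*}
using an independent standard Gaussian variable $\xi$ for each of the $kd$ factors of the second kind. The result is
\begin{equation*}
\mathcal R\,F(\eps)^k=\sum_{\gamma_1,\dots,\gamma_k}B_{\gamma_1\dots\gamma_k}\otimes
\mathbb E\Big[e^{i\vartheta}\bigotimes_s\mathcal T_s\Big]\,.
\end{equation*}
Here $B_{\gamma_1\dots\gamma_k}:=e^{-\eps H_f}\chi_{\gamma_k}\cdots e^{-\eps H_f}\chi_{\gamma_1}$ preserves positivity. Each $\mathcal T_s$ is the Fock space operator of a history of duration $t$, whose last step comes from $\mathcal R$. It depends on the $\gamma$'s and the $\xi$'s, but not on $c$. The phase $\vartheta$ is real and vanishes for $c=0$.

Multiply by $\one_\bN$ and take the trace over $\F$. The trace factorizes over the species, and Lemma~\ref{lem:trace} gives
\begin{equation*}
\Big|\mathbb E\,e^{i\vartheta}\prod_s\Tr\big(\one_{\{Q_s=N_s\}}\mathcal T_s\big)\Big|
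\leq(\dim\F)\,e^{-t\mu(\bN)}\;\mathbb E\prod_s\Tr\big(\one_{\{Q_s=0\}}\mathcal T_s\big)\,,
\end{equation*}
because $\dim\F=\prod_s4^{\dim\g_s}$. Together with $|B_{\gamma_1\dots\gamma_k}u|\leq B_{\gamma_1\dots\gamma_k}|u|$ this proves \eqref{eq:dia} with $F(t/k)^k$ in place of the semigroups. It remains to let $k\to\infty$.
\end{proof}

\begin{remark}
The factor $\dim\F$ grows exponentially with the number of orbitals, but it does not depend on $t$. It therefore disappears from the ground state energy, which is read off as $t\to\infty$. This is the reason why Theorem~\ref{thm:qed} is uniform in the cutoff and in the volume.
\end{remark}

\section{Proof of Theorems \ref{thm:qed} and \ref{thm:lattice}}

In both models a change of the masses is a bounded perturbation, so by continuity we may assume that all $m_s>0$. It suffices to prove the bounds in each sector $Q_s=N_s$ separately.

\subsection{Proof of Theorem \ref{thm:qed}}

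We first bring the Coulomb energy into the form required in \eqref{eq:Hc}. Consider the real span of $\nu$ and of the real and imaginary parts of the products $\overline\phi\psi$, where $\phi,\psi\in\mathfrak k_s$ for some $s$. This is a finite-dimensional subspace of $L^{6/5}(\R^3)$, on which $D$ is an inner product. Let $f_1,\dots,f_d$ be an orthonormal basis. Then $\rho+\nu=\sum_jD(f_j,\rho+\nu)f_j$, and hence
\begin{equation*}
\alpha D(\rho+\nu,\rho+\nu)=\frac12\sum_{j=1}^d(Y_j+c_j)^2\,,\qquad
\alpha D(\rho,\rho)=\frac12\sum_{j=1}^dY_j^2\,,
\end{equation*}
with $Y_j:=\sqrt{2\alpha}\,D(f_j,\rho)$ and $c_j:=\sqrt{2\alpha}\,D(f_j,\nu)$. The operators $Y_j$ have the form \eqref{eq:Y}, with $\Phi_{s,j}=\sqrt{\alpha/2}\;z_s\,\Pi_s(f_j*|x|^{-1})\Pi_s$.

The operators $\Dir_s(\omega)$ are admissible for $\mu_s(N)=m_sN$, but they are not bounded on $\Omega$. Let $b(\omega)$ be the sum over $s$ of the norms of the matrices $\Pi_s\,\sigma\cdot\bA\,\Pi_s$ at the point $\omega$. By the relative bound noted after \eqref{eq:ham}, $b^2\leq C(H_f+1)$ in the sense of forms. Here and below $C$ denotes constants that may depend on all the data of the model, but not on the parameters $R$ and $t$. Define $H_R^\nu$ by replacing $\bA$ with $\one_{\{b\leq R\}}\bA$. Then
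\begin{equation*}
\pm(H^\nu-H_R^\nu)\leq C\,b\,\one_{\{b>R\}}\leq CR^{-1}b^2\leq CR^{-1}(H_f+1)\,.
\end{equation*}
Since $b$ is infinitesimally form bounded by $H_f$, we also have $H_f\leq2H^\nu+C$. It follows that, in each sector, the bottom of the spectrum of $H_R^\nu$ converges to that of $H^\nu$ as $R\to\infty$. The same is true for $\nu=0$. Thus it is enough to prove the theorem for $H_R^\nu=H(c)$, with $\Ev$ defined by $H_R^0=H(0)$.

Let $u\in L^2(\Omega)$ and let $\psi$ be a unit vector in $\one_\bN\F$. As $e^{-tH(c)}$ is a positive operator, Theorem~\ref{thm:dia} with $\mathcal R=1$ yields
\begin{align}
\big(u\otimes\psi,\,e^{-tH(c)}\,u\otimes\psi\big)
&\leq\big(u,\Tr_\F(\one_\bN e^{-tH(c)})\,u\big)\notag\\
&\leq C\,e^{-t\mu(\bN)}\,\big(|u|,\Tr_\F(\one_{\mathbf 0}e^{-tH(0)})\,|u|\big)\notag\\
&\leq C\,e^{-t(\Ev+\mu(\bN))}\,\|u\|^2\,.\label{eq:final}
\end{align}
Since $t$ is arbitrarily large, the spectral measure of $u\otimes\psi$ is supported in $[\Ev+\mu(\bN),\infty)$. These vectors span the sector, and $\mu(\bN)=\sum_sm_s|N_s|$. This proves \eqref{eq:main}. \qed

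\subsection{Proof of Theorem \ref{thm:lattice}}

We need a bound on the eigenvalue sums of $-\Delta_U$ that is uniform in $U$. Following the idea of \cite[Sect.~4]{FLS}, we get it from the trace of the heat kernel. Expand $\exp(\tau\Delta_U)$ in powers of the shifts. Each closed walk in $\LL$ contributes the trace of a unitary matrix of size $2d_s$. Estimating this trace by $2d_s$ and admitting all closed walks in $a\Z^3$ that start in $\LL$, we obtain
\begin{equation*}
\Tr_{\g_s}e^{\tau\Delta_U}
\leq2d_s\,\#\LL\left(\int_{-\pi}^{\pi}e^{-4\tau a^{-2}\sin^2(k/2)}\,\frac{dk}{2\pi}\right)^3
\leq2d_sV\left(\frac\pi{16\tau}\right)^{3/2},
\end{equation*}
where we used $|\sin(k/2)|\geq|k|/\pi$. If $\bar\lambda$ is the mean of the $N$ lowest eigenvalues of $-\Delta_U$, the left side is at least $Ne^{-\tau\bar\lambda}$ by Jensen's inequality. In particular $\bar\lambda>0$, and the choice $\tau=3/(2\bar\lambda)$ gives
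\begin{equation*}
\bar\lambda\geq\frac{24}{\pi e}\left(\frac N{2d_sV}\right)^{2/3}.
\end{equation*}
Hence every $\Dir_s(U)$ is admissible for
\begin{equation*}
\mu_s(N):=m_sN+\frac{12}{\pi e}\,\frac{\kappa a\,N^{5/3}}{(2d_sV)^{2/3}}\,.
\end{equation*}
These operators are bounded on $\Omega$, and $\exp(-tH_f)$ preserves positivity. So $H$ has the form \eqref{eq:Hc} with $d=0$.

It remains to take Gauss's law into account. Define $\mathcal U(g)$ on $L^2(\Omega)$ by $(\mathcal U(g)u)(U^g):=u(U)$, and note that $|\mathcal U(g)u|=\mathcal U(g)|u|$. The projection onto the physical states is
\begin{equation*}
\mathcal P^\varrho=\int_{G^\LL}\mathcal U(g)\otimes\mathcal R(g)\otimes\varrho(g)\,dg\,,
\end{equation*}
with normalized Haar measure. Therefore
\begin{align*}
\mathcal K^\varrho_\bN(t)&:=\Tr_{\F\otimes\mathcal S}\big(\one_\bN\mathcal P^\varrho e^{-tH}\big)\\
&\phantom{:}=\int_{G^\LL}\big(\Tr\varrho(g)\big)\;\mathcal U(g)\,\Tr_\F\big(\one_\bN\,\mathcal R(g)\,e^{-tH}\big)\,dg\,.
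\end{align*}
Let $\mathcal K_{\rm vac}(t)$ denote this operator for $\bN=\mathbf 0$ and the trivial representation on $\mathcal S=\C$. Its norm is at most $(\dim\F)\,e^{-t\Ev}$. By \eqref{eq:R} we can apply Theorem~\ref{thm:dia} under the integral. Since $|\Tr\varrho(g)|\leq\dim\mathcal S$, we find
\begin{equation*}
\big|\mathcal K^\varrho_\bN(t)\,u\big|\leq(\dim\mathcal S)(\dim\F)\,e^{-t\mu(\bN)}\,\mathcal K_{\rm vac}(t)\,|u|\,.
\end{equation*}
The operator $\one_\bN\mathcal P^\varrho e^{-tH}$ is positive. For a unit vector $\psi\in\one_\bN\F\otimes\mathcal S$ and $\Psi:=\mathcal P^\varrho(u\otimes\psi)$ we thus have, as in \eqref{eq:final},
\begin{equation*}
(\Psi,e^{-tH}\Psi)\leq\big(u,\mathcal K^\varrho_\bN(t)\,u\big)\leq C\,e^{-t(\Ev+\mu(\bN))}\,\|u\|^2
\end{equation*}
for all $t>0$. The vectors $\Psi$ span the physical states with charges $\bN$, and hence $H\geq\Ev+\mu(\bN)$ on these states. This is \eqref{eq:lattice}. \qed

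\begin{thebibliography}{BBHS}

\bibitem[BBHS]{BBHS} V.~Bach, J.-M.~Barbaroux, B.~Helffer, H.~Siedentop, \emph{On the stability of the relativistic electron-positron field}, Comm. Math. Phys. \textbf{201} (1999), 445--460.

\bibitem[BDG]{BDG} J.-M.~Barbaroux, M.~Dimassi, J.-C.~Guillot, \emph{Quantum electrodynamics of relativistic bound states with cutoffs}, J. Hyperbolic Differ. Equ. \textbf{1} (2004), 271--314.

\bibitem[CIL]{CIL} P.~Chaix, D.~Iracane, P.-L.~Lions, \emph{From quantum electrodynamics to mean-field theory II}, J. Phys. B \textbf{22} (1989), 3815--3828.

\bibitem[C]{C} T.~D.~Cohen, \emph{Functional integrals for QCD at nonzero chemical potential and zero density}, Phys. Rev. Lett. \textbf{91} (2003), 222001.

\bibitem[FLS]{FLS} R.~L.~Frank, E.~H.~Lieb, R.~Seiringer, \emph{Stability of relativistic matter with magnetic fields for nuclear charges up to the critical value}, Comm. Math. Phys. \textbf{275} (2007), 479--489.

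\bibitem[FP]{FP} J.~Fr\"ohlich, Y.~M.~Park, \emph{Correlation inequalities and the thermodynamic limit for classical and quantum continuous systems}, Comm. Math. Phys. \textbf{59} (1978), 235--266.

\bibitem[G]{G} P.~E.~Gibbs, \emph{The fermion propagator matrix in lattice QCD}, Phys. Lett. B \textbf{172} (1986), 53--61.

\bibitem[GT]{GT} M.~Griesemer, C.~Tix, \emph{Instability of a pseudo-relativistic model of matter with self-generated magnetic field}, J. Math. Phys. \textbf{40} (1999), 1780--1791.

\bibitem[HLS1]{HLS1} C.~Hainzl, M.~Lewin, \'E.~S\'er\'e, \emph{Self-consistent solution for the polarized vacuum in a no-photon QED model}, J. Phys. A \textbf{38} (2005), 4483--4499.

\bibitem[HLS2]{HLS2} C.~Hainzl, M.~Lewin, \'E.~S\'er\'e, \emph{Existence of atoms and molecules in the mean-field approximation of no-photon quantum electrodynamics}, Arch. Ration. Mech. Anal. \textbf{192} (2009), 453--499.

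\bibitem[KS]{KS} J.~Kogut, L.~Susskind, \emph{Hamiltonian formulation of Wilson's lattice gauge theories}, Phys. Rev. D \textbf{11} (1975), 395--408.

\bibitem[L]{L} E.~H.~Lieb, \emph{On characteristic exponents in turbulence}, Comm. Math. Phys. \textbf{92} (1984), 473--480.

\bibitem[LL]{LL} E.~H.~Lieb, M.~Loss, \emph{Stability of a model of relativistic quantum electrodynamics}, Comm. Math. Phys. \textbf{228} (2002), 561--588.

\bibitem[LS]{LS} E.~H.~Lieb, R.~Seiringer, \emph{The stability of matter in quantum mechanics}, Cambridge Univ. Press, 2010.

\bibitem[LSS]{LSS} E.~H.~Lieb, H.~Siedentop, J.~P.~Solovej, \emph{Stability and instability of relativistic electrons in classical electromagnetic fields}, J. Stat. Phys. \textbf{89} (1997), 37--59.

\bibitem[LY]{LY} E.~H.~Lieb, H.-T.~Yau, \emph{The stability and instability of relativistic matter}, Comm. Math. Phys. \textbf{118} (1988), 177--213.

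\bibitem[O]{O} L.~Onsager, \emph{Electrostatic interaction of molecules}, J. Phys. Chem. \textbf{43} (1939), 189--196.

\bibitem[RSS]{RSS} R.~Reuvers, J.~P.~Solovej, D.~Stuart, \emph{Stability of matter interacting with classical non-abelian gauge fields}, preprint (2026), arXiv:2610.08313.

\bibitem[R]{R} D.~Ruelle, \emph{Large volume limit of the distribution of characteristic exponents in turbulence}, Comm. Math. Phys. \textbf{87} (1982), 287--302.

\bibitem[Se]{Se} E.~Seiler, \emph{Gauge theories as a problem of constructive quantum field theory and statistical mechanics}, Lecture Notes in Physics \textbf{159}, Springer, 1982.

\bibitem[Si]{Si} B.~Simon, \emph{The $P(\phi)_2$ Euclidean (quantum) field theory}, Princeton Univ. Press, 1974.

\bibitem[Sp]{Sp} H.~Spohn, \emph{Dynamics of charged particles and their radiation field}, Cambridge Univ. Press, 2004.

\bibitem[VW]{VW} C.~Vafa, E.~Witten, \emph{Restrictions on symmetry breaking in vector-like gauge theories}, Nucl. Phys. B \textbf{234} (1984), 173--188.

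\bibitem[WL+]{WL} L.~Wang, Y.-H.~Liu, M.~Iazzi, M.~Troyer, G.~Harcos, \emph{Split orthogonal group: a guiding principle for sign-problem-free fermionic simulations}, Phys. Rev. Lett. \textbf{115} (2015), 250601.

\bibitem[Wei]{Wei} Z.-C.~Wei, \emph{Semigroup approach to the sign problem in quantum Monte Carlo simulations}, arXiv:1712.09412.

\bibitem[W]{W} V.~F.~Weisskopf, \emph{On the self-energy and the electromagnetic field of the electron}, Phys. Rev. \textbf{56} (1939), 72--85.

\end{thebibliography}

\end{document}
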